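\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\Rh}{R_{\mathrm{h}}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\Ea}{E_{\mathrm{a}}}
\newcommand{\Ewsp}{E_{\mathrm{wsp}}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\calB}{\mathcal{B}}

\begin{document}
\title{A Short Derivation of Error Exponents for Encoder--Assisted Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the additive white Gaussian noise channel with a helper that describes the
noise to the encoder at rate $\Rh$. Merhav showed that the reliability function of this
system is infinite at rates $R<\Rh$, and that at higher rates it is at least the
unassisted exponent at rate $R-\Rh$. We prove this theorem in a few lines, without
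dividing the block into phases and without volume estimates or large deviations. The
helper reports one residue of one noise sample. With it, the encoder can attach
$n\Rh$ error--free nats to any ordinary code by an arbitrarily small perturbation of
the codewords. The argument gives more than the original statement: it holds at every
block length, and for $R\le\Rh$ the error probability is exactly zero, even with
fixed--rate help. It also extends to the multiple access channel. Finally, we give a
direct proof of the companion weak sphere--packing bound under a per--codeword power
constraint, and show by an example that this bound can fail when only the expected
power is constrained.

\medskip\noindent
{\bf Index Terms:} error exponent, helper, modulo quantization, zero error,
sphere--packing, multiple access channel.
\end{abstract}

\section{Introduction}

Lapidoth and Marti \cite{LM20} found that a rate--$\Rh$ description of the noise, given
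to the encoder, raises the capacity of the Gaussian channel from $C_0$ to $C_0+\Rh$.
Merhav \cite{Merhav21} then showed that the same shift by $\Rh$ is achievable for error
exponents. His main theorem \cite[Theorem 1]{Merhav21} says that every exponent is
achievable at $R<\Rh$, and that $\Ea(R-\Rh)$ is achievable at $R>\Rh$ whenever
$\Ea(\cdot)$ is achievable without help.

The proof in \cite{Merhav21}, like its later refinement by Khina and Merhav \cite{KM23},
uses {\it flash help}. The noise in a short segment of the block is finely quantized,
provided that it lies in a large ball. One volume estimate counts the quantizer cells,
another counts the codewords, and a Chernoff bound controls the probability of missing
the ball. The radius and the length of the segment are then tuned jointly, so that the
exponent of this event grows while the loss in rate vanishes.

In this note we show that all of these steps can be dropped. The encoder need not
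cancel the noise. It only has to control one low--order digit of one output sample, and
for this it needs only the same digit of the noise. Setting that digit changes the
codeword by as little as we please, so the ordinary decoder can be used unchanged. As a
result, an $L$--valued helper multiplies the number of messages by $L$ at no cost in
block length, in power, or in the infimum of the error probability.

The digit in question is the modulo quantizer $\lfloor z/\Delta\rfloor\bmod L$, which is
not new. It has been used to describe noise to the {\it decoder} by Lapidoth and Yan
\cite[Section 5.2]{LY22}, and in a feedback scheme by Lapidoth, Wang and Yan
\cite{LWY23}. The closest work is that of Guo, Draper and Yu \cite{GDY26}, who give a
zero--error scheme of one channel use for a relay linked to the decoder, and reach
capacity by superposing it on codes supported on a lattice. Subtracting interference
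modulo a fixed interval at the transmitter is the idea of Tomlinson--Harashima precoding
\cite{Tomlinson71,HM72}, and embedding data by rounding a host signal is the idea of
quantization index modulation \cite{CW01}. Our contribution is to give the residue to
the encoder and to attach it to an {\it arbitrary} code by a vanishing perturbation.
This preserves the error probability of that code, and hence its exponent.

Sections \ref{nc} and \ref{ps} contain the notation and the model. The main theorem is
proved in Subsection \ref{ach}, and nothing later is needed for its proof. Subsection
\ref{conv} deals with the converse bound of \cite{Merhav21}, and Section \ref{mac} with
the multiple access channel (MAC).

\section{Notation Conventions}
\label{nc}

We write $X^n=(X_1,\ldots,X_n)$ for a random vector and $x^n$ for a deterministic one.
The Euclidean norm is $\|\cdot\|$, Lebesgue measure is $\Vol(\cdot)$, and logarithms are
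natural. For an integer $k$, $k\bmod L$ is its residue in $\{0,\ldots,L-1\}$. All maps
are Borel measurable.

\section{Problem Setting and Objectives}
\label{ps}

The channel is $Y^n=X^n+Z^n$, where the $Z_i$ are independent $\mathcal{N}(0,\sigma^2)$
variables. A message $W$, independent of $Z^n$, is uniform over a set of size $N$. An
{\it $(n,N,L)$ scheme} consists of a helper $T:\reals^n\to\{0,\ldots,L-1\}$, an encoder
that sends $X^n=\phi(W,T(Z^n))$, and a decoder $\psi$. Its error probability is
$\Pe=\Pr\{\psi(Y^n)\ne W\}$. A scheme with $L=1$ is an ordinary code. Given $P>0$, we
impose one of the following two constraints:
\begin{align}
\E\|X^n\|^2&\le nP, \label{avg}\\
\|\phi(w,t)\|^2&\le nP\quad\mbox{for all $w$ and $t$.} \label{peak}
\end{align}
The model of \cite{Merhav21} uses (\ref{avg}). Let $\Pe^*(n,N,L)$ be the infimum of
$\Pe$ over the $(n,N,L)$ schemes that meet the chosen constraint. The reliability
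function is
\begin{equation}
E(R,\Rh)=\limsup_{n\to\infty}\left\{-\frac1n\log\inf_{N\ge e^{nR}}
\Pe^*\big(n,N,\lceil e^{n\Rh}\rceil\big)\right\},
\end{equation}
where we have made explicit the rounding to integers. An exponent function $\Ea(\cdot)$
is {\it achievable without help} if $\Ea(r)\le E(r,0)$ for all $r>0$. The random coding
and expurgated exponents \cite[Section 7.4]{Gallager68} are examples. The capacity
without help is $C_0=\frac12\log(1+P/\sigma^2)$. Our objective is to bound $E(R,\Rh)$.

\section{The Single--User AWGN Channel}

\subsection{Achievability}
\label{ach}

The bound (\ref{main}) below is \cite[Theorem 1]{Merhav21}, with the point $R=\Rh$ added.

\begin{theorem}
\label{thm1}
Under either power constraint, and for all positive integers $n$, $M$ and $L$,
\begin{equation}
\label{oneshot}
\Pe^*(n,LM,L)\le\Pe^*(n,M,1),
\end{equation}
and there is an $(n,L,L)$ scheme that never errs. Consequently, if $\Ea(\cdot)$ is
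achievable without help, then
\begin{equation}
\label{main}
E(R,\Rh)\ge\begin{cases}
\infty & R\le\Rh\\
\Ea(R-\Rh) & \Rh<R<\Rh+C_0\\
0 & R\ge\Rh+C_0.
\end{cases}
\end{equation}
\end{theorem}

\noindent{\it Proof.}
Take any ordinary code $c^n(1),\ldots,c^n(M)$ that meets the power constraint. Let
$\psi_0$ be its optimal decoder, which picks the nearest codeword, with ties going to
the smallest index. Fix $0<\eta<1$ and put $\Delta=\eta\sqrt{P}/L$. A message is a pair
$(j,m)\in\{0,\ldots,L-1\}\times\{1,\ldots,M\}$, and it is conveyed as follows.
\begin{itemize}
\item The helper reports $T=\lfloor Z_1/\Delta\rfloor\bmod L$.
\item The encoder sends $(1-\eta)c^n(m)$, with its first coordinate rounded up to the
nearest point $k\Delta$ such that $k$ is an integer and $k\equiv j-T\pmod L$.
\item The decoder outputs $\hat\jmath=\lfloor Y_1/\Delta\rfloor\bmod L$ and
$\hat m=\psi_0(Y^n)$.
\end{itemize}
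The index $j$ is always decoded correctly, because
\begin{equation}
\label{digit}
\lfloor Y_1/\Delta\rfloor=k+\lfloor Z_1/\Delta\rfloor\equiv k+T\equiv j\pmod L.
\end{equation}
The rounding adds less than $L\Delta=\eta\sqrt{P}$, so
\begin{equation}
\label{convex}
X^n=(1-\eta)c^n(m)+\eta U^n,\qquad \|U^n\|^2\le P.
\end{equation}
By convexity, $\|X^n\|^2\le(1-\eta)\|c^n(m)\|^2+\eta P$, and the power constraint holds.
For $M=1$, this is an $(n,L,L)$ scheme that never errs.

Now let $\eta\to0$, with $n$ fixed. By (\ref{convex}), $Y^n\to c^n(m)+Z^n$. This limit
almost surely avoids the finitely many hyperplanes that bisect pairs of distinct
codewords, and off these hyperplanes $\psi_0$ is locally constant. By bounded
convergence, the error probability of the scheme therefore tends to that of the ordinary
code, which proves (\ref{oneshot}).

To obtain (\ref{main}), take $L=\lceil e^{n\Rh}\rceil$, with $M=1$ if $R\le\Rh$, and
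with any $M\ge e^{n(R-\Rh)}$ otherwise. Then $LM\ge e^{nR}$, and the first two lines
follow. The third is trivial. $\Box$

\bigskip\noindent{\bf Discussion.}

\medskip\noindent{\it Comparison with flash help.}
Our quantizer wraps around the real line, so it cannot overload. This is why no tail
bound is needed, and why fixed--rate help gives zero error. (In \cite{Merhav21}, zero
error on the Gaussian channel was obtained only with variable--rate help.) The ordinary
code keeps its block length and its rate, so no limit is taken inside $\Ea(\cdot)$, and
no continuity of this function is required. The price is precision: $\Delta$ is
exponentially small in $n$, whereas the step size in \cite{Merhav21} does not depend
on $n$.

\medskip\noindent{\it The noiseless bit pipe.}
In \cite{Merhav21}, the help is interpreted as an essentially noiseless link of capacity
$\Rh$ to the decoder. By (\ref{digit}), the index $j$ travels over an exactly noiseless
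link, even when $m$ is decoded incorrectly. The helper needs only the first noise
sample, so it may also be causal.

\medskip\noindent{\it Other additive channels.}
If one channel use can be spared, the limit $\eta\to0$ is unnecessary as well. Let the
noise have any distribution, and replace $x^2$ by any cost function that is at most $P$
on some interval $[a,a+\delta)$. Put $\Delta=\delta/L$, let $X_1$ be the point $k\Delta$
of this interval with $k\equiv j-T\pmod L$, and send $m$ in the other $n-1$ positions
with any ordinary code. Equation (\ref{digit}) still holds. The scheme thus has $L$
times as many messages as that code, and exactly the same error probability.

\subsection{Converse Bound}
\label{conv}

For $R>\Rh$, let $\zeta=(P/\sigma^2)/(e^{2(R-\Rh)}-1)$, and note that $\zeta>1$ exactly
when $R<\Rh+C_0$. In this range of rates, the weak sphere--packing bound of
\cite[Theorem 2]{Merhav21} is $\Ewsp(R)=\frac12(\zeta-\log\zeta-1)$. It is zero for
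$R\ge\Rh+C_0$ and infinite for $R\le\Rh$. Its original derivation combines a change of
measure with the converse theorem of \cite{LM20}. Under (\ref{peak}), both can be
replaced by Shannon's volume argument \cite{Shannon49}, applied once for each value of
the help.

\begin{theorem}
\label{thm2}
Under the power constraint (\ref{peak}), $E(R,\Rh)\le\Ewsp(R)$.
\end{theorem}

\noindent{\it Proof.}
We may assume that $R>\Rh$. Fix $v>\sigma^2\max\{\zeta,1\}$, so that
$R-\Rh>\frac12\log(1+P/v)$. Let $\calB$ and $\calB'$ be the balls in $\reals^n$ centered
at the origin, with squared radii $nv$ and $(n+1)(P+v)$, respectively. Given a scheme
with $N\ge e^{nR}$ and $L=\lceil e^{n\Rh}\rceil$, let $\bar\phi(t)$ be the average of
$\phi(w,t)$ over $w$, and define the centered output
\[
u(w,z^n)=\phi(w,T(z^n))-\bar\phi(T(z^n))+z^n .
\]
We measure sets of pairs $(w,z^n)$, with $z^n\in\calB$, by the product of counting
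measure and volume.

For fixed $z^n\in\calB$, the average of $\|u\|^2$ over $w$ is at most $n(P+v)$, since
the cross term vanishes. By Markov's inequality, $u\in\calB'$ for at least $N/(n+1)$
messages. The pairs with $u\in\calB'$ thus have measure at least $N\Vol(\calB)/(n+1)$.

Next, consider the correctly decoded pairs with a given value $T(z^n)=t$. For each $w$,
the map $z^n\mapsto u$ is a translation on this set. The images for different messages
are disjoint, because $\psi(u+\bar\phi(t))=w$. Summing over $t$, the correctly decoded
pairs with $u\in\calB'$ have measure at most
\[
L\Vol(\calB')\le L\sqrt{e}\,(1+P/v)^{n/2}\,\Vol(\calB).
\]
By the choice of $v$, this is at most $N\Vol(\calB)/(2n+2)$ for all large $n$, uniformly
over the schemes. The incorrectly decoded pairs then have measure at least
$N\Vol(\calB)/(2n+2)$. Bounding the Gaussian density by its minimum on $\calB$, and
using $\Vol(\calB)=(2\pi ev)^{n/2}e^{o(n)}$, we get
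\[
\Pe\ge\frac{\Vol(\calB)}{2n+2}\cdot\frac{e^{-nv/(2\sigma^2)}}{(2\pi\sigma^2)^{n/2}}
=\exp\left\{-\frac n2\left[\frac{v}{\sigma^2}-\log\frac{v}{\sigma^2}-1\right]+o(n)\right\}.
\]
It remains to let $v$ decrease to $\sigma^2\max\{\zeta,1\}$. $\Box$

\medskip\noindent{\it The role of the power constraint.}
In \cite{Merhav21}, this bound is stated under (\ref{avg}). However, a scheme that meets
(\ref{avg}) need not meet it after the noise variance has been increased, and the bound
can in fact fail. The reason, familiar from feedback communication (see, e.g.,
\cite{KLW09}), is that a very large power may be spent on a rare event.

For an example, let $\sigma^2=1$ and $P=17$. By Hoeffding's inequality, a Hamming ball
of radius $n/4$ contains at most a fraction $e^{-n/8}$ of $\{\pm1\}^n$. A greedy choice
therefore gives at least $e^{n/8}$ vectors $b^n(w)\in\{\pm1\}^n$ at pairwise Hamming
distance at least $n/4$, hence at Euclidean distance at least $\sqrt n$. The helper uses
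one bit to tell whether $\|Z^n\|<2\sqrt n$. If so, the encoder sends $4b^n(w)$, and
otherwise it sends $nb^n(w)$. The decoder maximizes the correlation of $b^n(w)$ with
$Y^n$, which is nearest--neighbor decoding for either amplitude. It can err only in the
second case, and only if $\|Z^n\|\ge n^{3/2}/2$. Since $\E e^{\|Z^n\|^2/4}=2^{n/2}$,
Markov's inequality gives
\[
\Pe\le2^{n/2}e^{-n^3/16},\qquad
\frac1n\E\|X^n\|^2\le16+n^2\,2^{n/2}e^{-n},
\]
and the last expression is below $17$ for large $n$. Under (\ref{avg}), we thus have
$E(\frac18,\frac1{16})=\infty$, although $\Ewsp$ is finite at these rates. Theorem
\ref{thm1} is not affected, as it holds under both constraints.

\section{The Gaussian Multiple Access Channel}
\label{mac}

Let $Y_i=X_{1,i}+X_{2,i}+Z_i$, where encoder $s\in\{1,2\}$ has power $P_s>0$ and
receives help with $L_s$ possible values. One noise sample suffices for both users. Put
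$L=L_1L_2$ and $\Delta=\eta\sqrt{\min\{P_1,P_2\}}/L$. The helper writes
\[
\lfloor Z_1/\Delta\rfloor\bmod L=T_1+L_1T_2,\qquad 0\le T_s<L_s,
\]
and gives $T_s$ to encoder $s$. Starting from any ordinary MAC code, encoder $s$
attaches an index $j_s\in\{0,\ldots,L_s-1\}$ by scaling its codeword by $1-\eta$ and
rounding the first coordinate up to the nearest $k_s\Delta$, where
\[
k_1\equiv j_1-T_1,\qquad k_2\equiv L_1(j_2-T_2)\pmod L.
\]
Then $\lfloor Y_1/\Delta\rfloor\bmod L=j_1+L_1j_2$, which determines both indices. The
remainder of the proof of Theorem \ref{thm1} applies unchanged, with $\psi_0$ picking
the nearest sum of two codewords.

Hence, for any split $\Rh=R_{\mathrm{h}1}+R_{\mathrm{h}2}$, every unassisted exponent at
the rates $\max\{R_s-R_{\mathrm{h}s},0\}$, $s=1,2$, is achievable with help at the rates
$(R_1,R_2)$, as found in \cite{Merhav21}. Moreover, a suitable split gives zero error
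whenever $R_1+R_2\le\Rh$.

\end{document}
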